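\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\sector}[1]{\bigskip\noindent{\boldmath\bf #1}\par\medskip}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{SHARP THRESHOLDS IN THE GROWTH KINETICS OF THE $\Phi^6$ N-COMPONENT MODEL.\\ Conserved Order Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the initial fluctuations select the final state of the conserved large-$N$ Ginzburg--Landau model quenched to zero temperature. For a polynomial potential with any number of nondegenerate wells, and a general initial spectrum, we prove that the final state is monotone in the initial amplitude $\Delta$ and that each barrier is reached for exactly one amplitude. The $\Phi^6$ model therefore has a single threshold $\Delta_c$ between metastable relaxation and ordering. On the line $r=0$, $g<0$, the threshold solution has a new multiscaling exponent above the critical dimension. At the critical dimension, where ordering was thought to be inevitable, $\Delta_c$ is positive and is found exactly. We also obtain the divergence of the ordering time as $\Delta\downarrow\Delta_c$, with its constant, in every case where $\Delta_c>0$.
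\end{abstract}

\section*{Introduction}

Corberi and Marini Bettolo Marconi \cite{CM}, in a paper called {\bf CM} below, studied the zero-temperature quench of the large-$N$ $\Phi^6$ model with a conserved order parameter (COP). They listed the late-time behaviours that are consistent with the equation of motion. For some couplings $\mu=(r,g,\lambda)$ there are two: ordering with the multiscaling of Coniglio and Zannetti \cite{CZ}, and relaxation to the metastable state $\Phi=0$.

This leaves open which behaviour a given quench follows. The metastability criterion of {\bf CM} involves the unknown solution at a late time, and it gives no information when $r=0$. Small initial fluctuations are argued there to favour metastability and large ones ordering, but the boundary between the two is not analysed. Other work on the conserved large-$N$ model covers long-range forces, finite temperature and variable mobility \cite{CRZ,CCZ,EB}. It concerns quartic potentials, which have no barrier, and to our knowledge the selection problem has remained unsolved.

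Here we solve it, for a general polynomial potential. The model for the statement is the sharp threshold theorem for second-order reaction--diffusion equations \cite{Z,DM}. The proofs of that theorem use the maximum principle, which is not available here: we show that adding fluctuations to the initial state can destroy ordering. We use instead a comparison principle for the running minimum of the mean square field.

We then find the threshold solutions of the $\Phi^6$ model and the time needed to escape from them. Two conclusions of {\bf CM} have to be changed. Metastability survives at the critical dimension $d_c$, and ordering occurs in part of the sector $\mu_5$.

Section 1 proves the selection criterion and applies it to each sector of the couplings. Section 2 computes the escape times, and Section 3 collects the results.

\section{Solution of the COP model}

We choose the time unit so that $2\Gamma=1$, where $\Gamma$ is the kinetic coefficient. The structure factor obeys \cite{CM,CRZ}
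\begin{equation}
\partial_tC=-k^2[k^2+f(S)]\,C,\qquad
S(t)=\int_{k<\Lambda}\frac{d^dk}{(2\pi)^d}\,C(\vec k,t),
\label{model}
\end{equation}
with $f(S)=r+gS+\lambda S^2$ and $C(\vec k,0)=\Delta k^{-\theta}$, $\theta<d$.

The criterion holds in a wider setting. Let $\nu$ be a finite measure on $(0,Y]$ that gives positive mass to every interval $(0,\delta)$. Let $\omega$ be continuous and strictly increasing on $[0,Y]$, with $\omega(0)=0$. Consider
\begin{equation}
\rho_t(dy)=\Delta\,e^{-y[Q(t)+t\omega(y)]}\,\nu(dy),\qquad
S=\int d\rho_t,\qquad \dot Q=f(S),\quad Q(0)=0.
\label{gen}
\end{equation}
Eq.~(\ref{model}) is the case $y=k^2$, $Y=\Lambda^2$, $\omega(y)=y$. Other choices give other initial spectra, long-range forces and nonlocal conservation laws.

Let $f$ be a polynomial with positive leading coefficient whose positive zeros are simple. A positive zero is a {\em well} if $f'>0$ there, and a {\em barrier} if $f'<0$. We write
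\[
m_j=\int y^j\,d\rho_t,\qquad \bar y=\frac{m_1}{m_0},\qquad
\kappa=\frac1{m_1}\int y\,\omega\,d\rho_t>0 .
\]
The letters $c,c'$ denote positive constants that may change from line to line, and $\sim$ means that the ratio tends to one.

\begin{theorem}[selection criterion]
For every $\Delta>0$ the limit $S_\infty=\lim_{t\to\infty}S(t)$ exists, and the following hold.

(i) Either $\dot S<0$ at all times, or there is a turning time $t_*\ge0$ with $\dot S<0$ before it and $\dot S>0$ after it. In the first case $S_\infty$ is $0$ or a barrier. In the second it is the first well above $S(t_*)$.

(ii) For each $t$, the running minimum $\min_{s\le t}S(s)$ is strictly increasing in $\Delta$. The limit $S_\infty$ is nondecreasing in $\Delta$.

(iii) Each barrier is the limit for exactly one $\Delta$. Each well is the limit for a nonempty open interval of $\Delta$, and the highest well is the limit for all large $\Delta$.
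\end{theorem}

\noindent{\em Proof of (i).} Put $h=y[\omega+f(S)]$. Then
\begin{equation}
\dot S=-\int h\,d\rho_t=-m_1[\kappa+f(S)].
\label{Sdot}
\end{equation}
Thus $\dot S<0$ wherever $f(S)\ge0$, so $S$ is bounded and the solution is global. Moreover
\[
\ddot S=\int h^2\,d\rho_t-m_1f'(S)\,\dot S ,
\]
which is positive at every zero of $\dot S$. Hence $\dot S$ has at most one zero, where it passes from negative to positive values. This gives the alternative and the existence of $S_\infty$.

Two facts follow directly from the integral in (\ref{gen}).

a) If $Q$ is bounded below, the mass tends to $0$, by dominated convergence.

b) If $Q\le c'-ct$, the mass of the set $\{\omega<c/2\}$ diverges.

By b), $f(S_\infty)\ge0$. After a turn, (\ref{Sdot}) gives $f(S)<0$, so $S$ rises to the next zero of $f$, which is a well. If there is no turn and $S_\infty>0$, then a) shows that $f(S)<0$ at arbitrarily late times. Since $S$ decreases, $S_\infty$ is then a barrier. In all cases
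\begin{equation}
S_\infty=\min\{z\ge\inf_tS(t):\ f(z)\ge0\}.
\label{limit}
\end{equation}

\noindent{\em Proof of (ii).} We first write a closed equation for $S$. Given $a=\ln\Delta$, $t\ge0$ and $\sigma>0$, there is a unique $q=q(a,t,\sigma)$ for which $\rho=e^{a-y(q+t\omega)}\nu$ has mass $\sigma$. Evaluate $m_j$ and $\kappa$ in this measure and put $p=\kappa+f(\sigma)$. Then
\[
\dot S=v(a,t,S),\qquad v(a,t,\sigma)=-m_1p .
\]
Let $\psi=y(\omega-\kappa)$, so that $\int\psi\,d\rho=0$ and $h=\psi+py$. At fixed $\sigma$ we have $\partial_aq=m_0/m_1$ and $\partial_tq=-\kappa$. The logarithmic derivatives of the density in $a$ and $t$ are therefore $1-ym_0/m_1$ and $-\psi$. Differentiating $v=-\int h\,d\rho$ gives
\begin{equation}
\partial_av=\frac{m_0J+p\,(m_0m_2-m_1^2)}{m_1},\qquad
\partial_tv=\int\psi^2d\rho+pJ,
\end{equation}
where
\[
J=\int y\psi\,d\rho=\frac1{2m_1}\iint yy'(y-y')[\omega(y)-\omega(y')]\,\rho(dy)\rho(dy')>0 .
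\]
Both derivatives are strictly positive wherever $v\le0$, because there $p\ge0$. Following the segment from $(a_2,t_2)$ back to $(a_1,t_1)$, we obtain
\begin{equation}
a_1<a_2,\quad t_1\le t_2,\quad v(a_2,t_2,\sigma)\le0
\quad\Longrightarrow\quad v(a_1,t_1,\sigma)<v(a_2,t_2,\sigma).
\label{key}
\end{equation}

Now let $\Delta_1<\Delta_2$. The running minima are strictly ordered at $t=0$. Suppose that they first meet at time $t_2$, at the level $\sigma$. The second solution cannot have turned before $t_2$, since its running minimum is constant after the turn. Hence $S_2(t_2)=\sigma$ and $\dot S_2(t_2)\le0$. Choose $t_1\le t_2$ with $S_1(t_1)=\sigma$. By (\ref{key}),
\[
\dot S_1(t_1)<\dot S_2(t_2)\le0 .
\]
If $t_1<t_2$, then $S_1$ falls below $\sigma$ before $t_2$, a contradiction. If $t_1=t_2$, both solutions decrease on $[0,t_2]$ by (i), so $S_1<S_2$ before $t_2$. This forces $\dot S_1(t_2)\ge\dot S_2(t_2)$, again a contradiction. The running minima never meet, and (\ref{limit}) gives the monotonicity of $S_\infty$.

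\medskip
\noindent{\em Proof of (iii).} Fix $\sigma>0$ with $f(\sigma)<0$. Let $U_\sigma$ be the set of $\Delta$ for which $S>\sigma$ at all times.

The set $U_\sigma$ contains all large $\Delta$. Indeed, at $t=0$ we have $q\to\infty$ as $a\to\infty$, so $\kappa\to0$ and $v(a,0,\sigma)>0$ for large $a$. By (\ref{key}), $v(a,t,\sigma)>0$ for all large $a$ and all $t$. The level $\sigma$ then cannot be reached from above.

The set $U_\sigma$ is also open. For any $a$ there is a time $T$ with $v(a,T,\sigma)>0$. Otherwise $\partial_tq=-\kappa\le f(\sigma)<0$ for all $t$, and by b) the mass could not remain equal to $\sigma$. Given $\Delta\in U_\sigma$, apply this with some $a<\ln\Delta$. Nearby solutions stay above $\sigma$ until $T$ by continuity, and afterwards by (\ref{key}).

Let $z$ be a barrier. By (\ref{limit}), the set $\{\Delta:S_\infty>z\}$ is the union of the $U_\sigma$ with $\sigma$ slightly above $z$, so it is open and nonempty. The set $\{\Delta:S_\infty<z\}$ consists of the $\Delta$ for which $S<z$ at some time. It is open and contains all small $\Delta$. By connectedness, some $\Delta$ has $S_\infty=z$.

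Suppose that two amplitudes $\Delta_1<\Delta_2$ do. Put $D=Q_1-Q_2$, and let $\langle\cdot\rangle_1$ be the average in the normalized measure of the first solution. By (\ref{gen}) and Jensen's inequality,
\begin{equation}
\frac{S_2}{S_1}=\frac{\Delta_2}{\Delta_1}\,\langle e^{Dy}\rangle_1
\ \ge\ \frac{\Delta_2}{\Delta_1}\,e^{D\bar y_1}.
\label{ratio}
\end{equation}
Both solutions decrease to $z$, and $S_1<S_2$ by (ii). Since $f'(z)<0$, we have $\dot D>0$ at late times, so $D$ is bounded below. Along some sequence of times $\dot S_1\to0$. Along it (\ref{Sdot}) gives $\int y\omega\,d\rho_t\to0$, and hence $\bar y_1\to0$. Then (\ref{ratio}) contradicts $S_2/S_1\to1$.

Finally let $w$ be a well. The set $\{\Delta:S_\infty\ge w\}$ is a union of sets $U_\sigma$, so it is an open half-line. This settles the highest well. For any other well, the half-line contains the unique amplitude that leads to the next barrier, and the part below that amplitude is the required interval. \qed

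Part (ii) does not extend to initial spectra that are merely ordered pointwise. Take $\omega=y$ and a quadratic $f$ with zeros $0<S_-<S_+$. Suppose $Y>F:=-\min f$, and add a mass $M$ at $y=Y$ to a spectrum that orders. The added mass evolves as $P=Me^{-Y(Q+tY)}$ and obeys $\dot P\le-Y(Y-F)P$. Choose $P_0$ with $f\ge1$ on $[P_0,\infty)$. When $P$ reaches $P_0$ we have $Q\ge t$, hence $Y(1+Y)Q\ge\ln(M/P_0)$. A fixed time $\tau$ later, $P<S_-/2$ and $Q$ has dropped by at most $F\tau$. For large $M$ the remaining mass is then also below $S_-/2$, and so $S\to0$.

\medskip
We now return to eq.~(\ref{model}). There $\nu=Ay^{\alpha-1}dy$, with $\alpha=(d-\theta)/2$ and $A=\Omega_d/[2(2\pi)^d]$, where $\Omega_d$ is the area of the unit sphere. Put $L=t^{1/4}$, $x=kL$ and $b=-Q/\sqrt t$, which is $-\beta$ in the notation of {\bf CM}. Then
\begin{gather}
C(\vec k,t)=\Delta k^{-\theta}e^{bx^2-x^4},\qquad S=A\Delta\,t^{-\alpha/2}G_t(b),
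\label{CS}\\
G_t(b)=\int_0^{Y\sqrt t}\xi^{\alpha-1}e^{b\xi-\xi^2}d\xi .\nonumber
\end{gather}
Write $G=G_\infty$. As $b\to\infty$, Laplace's method gives
\begin{equation}
G\sim\sqrt\pi\,(b/2)^{\alpha-1}e^{b^2/4},\qquad G'/G\sim G''/G'\sim b/2 .
\label{laplace}
\end{equation}
If $f(S)\to0$ through negative values, then $\liminf b\ge0$ and $b=o(\sqrt t)$. The tail $\xi>Y\sqrt t$ is then exponentially small in $t$, and $G_t$ and its derivatives in $b$ may be replaced by those of $G$.

We say that a solution has {\em multiscaling with exponent $n>0$} if $b\sim\sqrt{n\ln t}$. With $k_m^2=b/(2\sqrt t)$, eqs.~(\ref{CS}) and (\ref{laplace}) then give
\begin{equation}
C=\Delta k^{-\theta}L^{[n+o(1)]\varphi(k/k_m)},\qquad
\bar y\sim k_m^2\sim\frac12\sqrt{\frac{n\ln t}{t}},
\label{multi}
\end{equation}
where $\varphi(s)=2s^2-s^4$. If $S_\infty>0$, then $t^{-\alpha/2}G(b)$ tends to a positive constant, so $n=d-\theta$. This is the known multiscaling \cite{CZ,CRZ}.

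We go through the couplings using the sector names of {\bf CM}.

\sector{$\mu_0,\mu_1,\mu_2$ $(r=0,\ g\ge0,\ \lambda\ge0)$ and $\mu_4$ $(r<0,\ \lambda>0)$}

These sectors have no threshold. In the first three $Q\ge0$, so $S\to0$. In $\mu_4$ we have $f(0)<0$ and a single well, which is reached for every $\Delta$ by (\ref{limit}). Both conclusions agree with {\bf CM}.

\sector{$\mu_3$ $(r=0,\ g<0,\ \lambda>0)$}

By Theorem 1 there is a $\Delta_c\in[0,\infty)$ such that $S\to0$ for $\Delta\le\Delta_c$ and $S\to|g|/\lambda$ for $\Delta>\Delta_c$. Put
\[
d_c=\theta+2,\qquad K=|g|A\Delta,\qquad K_*=\max_{b>0}\frac{b}{2G(b)} .
\]

\begin{theorem}
a) If $d<d_c$, then $\Delta_c=0$.

b) If $d=d_c$, then for every $\lambda$ and $\Lambda$
\begin{equation}
\Delta_c=\frac{K_*}{|g|A}=\frac{1-b_*^2/2}{|g|A},
\label{exact}
\end{equation}
where $b_*$ is the unique positive root of
\[
(2-b^2)\,\frac{\sqrt\pi}2\,e^{b^2/4}\,[1+{\rm erf}(b/2)]=b .
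\]
For $\Delta\le\Delta_c$, $b(t)$ tends to the smallest root $b_-(K)$ of $KG(b)=b/2$. Thus (\ref{CS}) obeys standard scaling, with a scaling function that depends on $\Delta$.

c) If $d>d_c$, then $\Delta_c>0$. For $\Delta<\Delta_c$ one has $b\to0$, which is the scaling of simple diffusion. For $\Delta=\Delta_c$ there is multiscaling with exponent $n=d-d_c$, and
\begin{equation}
S\sim\frac{k_m^2}{|g|}\sim\frac1{2|g|}\sqrt{\frac{(d-d_c)\ln t}{t}} .
\label{Scrit}
\end{equation}
\end{theorem}

Part a) confirms a conclusion of {\bf CM}. In b), $b_*\approx1.19$ and $K_*\approx0.29$, so an uncorrelated initial state in two dimensions has $\Delta_c=4\pi K_*/|g|\approx3.7/|g|$. This corrects the statement in {\bf CM} that the system always orders at $d=d_c$. For the opposite sign $g>0$, solutions with constant $b$ at $d=d_c$ were noted in \cite{CRZ}.

\medskip
\noindent{\em Proof.} Let $u=\ln t$ and $\eta=(d-d_c)/4$. We have $b\to0$ as $t\to0$, and
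\begin{equation}
\frac{db}{du}=Kt^{-\eta}G_t(b)\Big(1-\frac{\lambda S}{|g|}\Big)-\frac b2
\ \le\ Kt^{-\eta}G(b)-\frac b2 .
\label{flow}
\end{equation}
If $S\to0$, then $\liminf b\ge0$ and
\begin{equation}
\frac{db}{du}=Kt^{-\eta}G(b)\,[1+o(1)]-\frac b2 .
\label{aflow}
\end{equation}

a) Suppose $S\to0$. Since $\eta<0$ and $b/2\le K_*G(b)$, eq.~(\ref{aflow}) gives $db/du\ge cG(b)$ at late times. But $\int^\infty db/G<\infty$, so $b$ would diverge at a finite time, which is impossible.

\medskip
b) Here $\eta=0$. If $K>K_*$, the same argument excludes $S\to0$. If $K\le K_*$, the inequality in (\ref{flow}) keeps $b<b_-(K)$ at all times, so $S\le A\Delta t^{-1/2}G(b_-)\to0$. Since $KG(b)>b/2$ below $b_-$, eq.~(\ref{aflow}) then gives $b\to b_-$.

It remains to evaluate $K_*$. For $\alpha=1$,
\[
G=\frac{\sqrt\pi}2e^{b^2/4}[1+{\rm erf}(b/2)],\qquad 2G'=1+bG .
\]
The maximum of $b/G$ occurs where $G=bG'$. This point is unique because $G-bG'$ decreases strictly for $b>0$. The condition is equivalent to $(2-b^2)G=b$, and it gives $K_*=1-b_*^2/2$.

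\medskip
c) Now $\eta>0$. The function $t^{-\eta}G_t(1)$ is bounded, since it is $O(\sqrt t)$ at small $t$. For small $K$, eq.~(\ref{flow}) therefore gives $db/du<0$ whenever $b=1$. Then $b<1$ always and $S\to0$, so $\Delta_c>0$.

For any $K$, the right side of (\ref{flow}) is at most $-c$ on a given compact interval of positive $b$ once $t$ is large, locally uniformly in $K$. Hence a solution with $S\to0$ has either $b\to0$ or $b\to\infty$. The first behaviour is open in $\Delta$, because it follows from $b<1$ at one sufficiently late time. It cannot occur at $\Delta_c$, since every larger amplitude orders. So $b\to\infty$ at $\Delta_c$.

Consider any solution with $S\to0$ and $b\to\infty$, and put $R=2Kt^{-\eta}G(b)/b$. By (\ref{aflow}) and (\ref{laplace}),
\[
\frac{db}{du}=\frac b2\big\{R[1+o(1)]-1\big\},\qquad
\frac{d\ln R}{du}=-\eta+\frac b2[1+o(1)]\,\frac{db}{du}.
\]
Fix $\delta\in(0,1)$. If $R\ge1+\delta$ at a sufficiently late time, then $d\ln R/du\ge R$ from then on, and $R$ diverges at a finite time. If $R\le1-\delta$ at a sufficiently late time, then $R$ and $b$ both decrease from then on, contrary to $b\to\infty$. Thus $R\to1$. By (\ref{laplace}) this gives $b^2\sim4\eta\ln t$, and by (\ref{CS}) it gives (\ref{Scrit}).

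The law (\ref{Scrit}) does not contain $\Delta$. If it held for two amplitudes $\Delta_1<\Delta_2$, we would have $S_2/S_1\to1$ and $\bar y_1\to0$. Also $D=Q_1-Q_2$ would be bounded below, because $S_1<S_2$ and $f'(0)<0$. This contradicts (\ref{ratio}). Hence $b\to0$ for all $\Delta<\Delta_c$. \qed

\sector{$\mu_5$ and $\mu_6$ $(r>0,\ \lambda>0)$}

If $g\ge-2\sqrt{\lambda r}$, then $f\ge0$ and $S\to0$ for every $\Delta$. If $g<-2\sqrt{\lambda r}$, there is a barrier $S_-$ and a well $S_+$, given by
\[
S_\pm=\frac{|g|\pm\gamma}{2\lambda},\qquad\gamma=\sqrt{g^2-4\lambda r}.
\]
Theorem 1 and eq.~(\ref{multi}) give the following.

\begin{theorem}
Let $r>0$ and $g<-2\sqrt{\lambda r}$. In every dimension $d>\theta$ there is a unique $\Delta_c\in(0,\infty)$ such that
\[
S_\infty=0\ \ (\Delta<\Delta_c),\qquad S_\infty=S_-\ \ (\Delta=\Delta_c),\qquad S_\infty=S_+\ \ (\Delta>\Delta_c).
\]
The first case occurs if and only if $S\le S_-$ at some finite time, and then $Q\sim rt$. The third occurs if and only if $\dot S\ge0$ at some finite time. The second and third both have multiscaling with exponent $d-\theta$.
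\end{theorem}

In {\bf CM} the boundary between $\mu_5$ and $\mu_6$ is the line $g=-4\sqrt{\lambda r/3}$, where the minima of the potential have equal depth, and $S\to0$ is asserted throughout $\mu_5$. Theorem 3 shows that the dynamical boundary is the spinodal $g=-2\sqrt{\lambda r}$. Between these lines a quench with $\Delta>\Delta_c$ ends in the ordered minimum, although its free energy is higher than that of $\Phi=0$.

\section{Escape from the threshold}

For $\Delta$ slightly above $\Delta_c$, the system follows the threshold solution for a long time. Ordering begins at the turning time $t_*$.

\begin{theorem}
Let $\Delta=\Delta_ce^{\epsilon}$ and $\epsilon\downarrow0$. For $r>0$ and $g<-2\sqrt{\lambda r}$,
\begin{equation}
t_*\sim\frac{\ln^2(1/\epsilon)}{2(d-\theta)\gamma^2S_-^2\,\ln\ln(1/\epsilon)} .
\label{t1}
\end{equation}
For $r=0$ and $g<0$,
\begin{align}
\ln t_*&\sim\sqrt{\frac{8\ln(1/\epsilon)}{d-d_c}}&&(d>d_c),\label{t2}\\
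\ln t_*&\sim\frac{2\sqrt2\,\pi}{b_*\sqrt\epsilon}&&(d=d_c).\label{t3}
\end{align}
\end{theorem}

\noindent{\em Proof of (\ref{t1}) and (\ref{t2}).} Let $S_c$, $Q_c$, $\bar y$, $k_m$ and $n$ refer to the threshold solution. Its limit $z$ is $S_-$ or $0$, and in both cases $f'(z)=-\gamma$. We have
\begin{equation}
S_c-z\sim k_m^2/\gamma .
\label{approach}
\end{equation}
For $r=0$ this is (\ref{Scrit}). For $r>0$ we use the monotone density theorem \cite[Thm.~1.7.2]{BGT}: if $W(t)\sim t^{s}\ell(t)$ with $s>0$ and $\ell$ slowly varying, and $W'$ is eventually monotone, then $W'\sim sW/t$. Applied to $W=-Q_c\sim\sqrt{nt\ln t}$, it gives $-f(S_c)\sim k_m^2$, which is (\ref{approach}).

Define $I(t)=\gamma\int_0^tS_c\,\bar y\,ds$. By (\ref{multi}) and (\ref{approach}),
\[
I\sim\gamma S_-\sqrt{(d-\theta)\,t\ln t}\quad(r>0),\qquad
I\sim\frac{d-d_c}8\,\ln^2t\quad(r=0).
\]
It suffices to prove that $I(t_*)\sim\ln(1/\epsilon)$.

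Since $\dot S_c<0$, continuity in $\Delta$ gives $t_*\to\infty$. Put $D=Q_c-Q$. Theorem 1(ii) and (\ref{ratio}) give
\[
S>S_c,\qquad S=S_c\,\langle e^{\epsilon+Dy}\rangle_c,\qquad \dot D=f(S_c)-f(S).
\]
Fix $\delta\in(0,1)$. The constants below may depend on $\delta$ but not on $\epsilon$.

{\em Upper bound.} Choose $T$ so large that $f'\le-(1-\delta)\gamma$ on a neighbourhood of $[z,S_c(T)]$. For small $\epsilon$, $S$ lies in that neighbourhood during $[T,t_*]$, because it is decreasing. On this time interval
\[
\dot D\ge(1-\delta)\gamma(S-S_c)\ge(1-\delta)\gamma S_c\,(\epsilon+D\bar y).
\]
The first inequality shows that $D$ increases. By smooth dependence on $\Delta$, $D(T)\ge-c_0\epsilon$ for some constant $c_0$. Hence $E=D+(c_0+1)\epsilon\ge\epsilon$. After a fixed time $T'\ge T$ we have $(c_0+1)\bar y\le1$, and so $\dot E\ge(1-\delta)\dot IE$. Since $\dot D$ is bounded,
\begin{equation}
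\epsilon\,e^{(1-\delta)[I(t_*)-I(T')]}\le E(t_*)\le c\,t_* .
\label{up}
\end{equation}

{\em Lower bound.} We have $f'\ge-\gamma$ on $[z,\infty)$, so $\dot D\le\gamma(S-S_c)$ at all times. Let $D_+=\max(D,0)$. As long as $\epsilon+YD_+\le\delta$,
\[
S-S_c\le(1+\delta)\,S_c\,(\epsilon+D_+\bar y).
\]
Put $H(t)=\epsilon(1+t)e^{(1+\delta)I(t)}$. By Gronwall's inequality and continuity, both $\epsilon+YD_+$ and $S-S_c$ are at most $c'H(t)$ as long as $c'H(t)<\delta$.

At $t=(1+\delta)t_*$ we have $S(t)>S(t_*)>S_c(t_*)$. Therefore, by (\ref{approach}),
\[
S(t)-S_c(t)\ge S_c(t_*)-S_c\big((1+\delta)t_*\big)\ge c\,t_*^{-1/2}.
\]
Whether or not $c'H(t)<\delta$, it follows that
\begin{equation}
H\big((1+\delta)t_*\big)\ge c\,t_*^{-1/2}.
\label{low}
\end{equation}

Take logarithms in (\ref{up}) and (\ref{low}). We have $\ln t=o(I(t))$, and $I((1+\delta)t)\le(1+\delta)I(t)$ for large $t$. Letting $\epsilon\to0$ and then $\delta\to0$ gives $I(t_*)\sim\ln(1/\epsilon)$.

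\medskip
\noindent{\em Proof of (\ref{t3}).} The mechanism is the familiar slow passage that follows the merging of two fixed points, as in \cite{KLSS}. Put $F_\epsilon(b)=e^\epsilon K_*G(b)-b/2$. The function $F_0$ is nonnegative and vanishes only at $b_*$. At that point $K_*G=b_*/2$, $G'=G/b_*$ and $G''=(G+b_*G')/2=G$. Thus, as $\epsilon\to0$ and $b\to b_*$,
\[
F_\epsilon(b)\sim\frac{b_*}2\,\epsilon+\frac{b_*}4\,(b-b_*)^2 .
\]

At a large fixed time the threshold solution has $0<b<b_*$ and $S<|g|/\lambda$. The same holds, with a fixed margin, for small $\epsilon$. From then on $f(S)<0$, so $b$ stays positive. Let $u_0=\epsilon^{-1/4}$. Integrating $db/du\le F_\epsilon(b)\le c'[\epsilon+(b_*-b)^2]$ gives
\[
b_*-b(u_0)\ge c\,\epsilon^{1/4}\gg\sqrt\epsilon .
\]

Fix $B>b_*$. While $0\le b\le B$ we have $S=O(t^{-1/2})$, so (\ref{flow}) reads $db/du=F_\epsilon(b)+O(e^{-u/2})$. For $u\ge u_0$ the error is $o(\epsilon)$, whereas $F_\epsilon\ge c\epsilon$. The level $B$ is therefore reached at
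\[
u_B=u_0+[1+o(1)]\int_{b(u_0)}^B\frac{db}{F_\epsilon(b)}
\sim\frac4{b_*}\int_{-\infty}^\infty\frac{ds}{2\epsilon+s^2}
=\frac{2\sqrt2\,\pi}{b_*\sqrt\epsilon},
\]
for every such $B$. By (\ref{Sdot}), $\dot S$ at that time has the sign of
\[
-\sqrt t\,[\kappa+f(S)]=K_*G(B)-G''(B)/G'(B)+o(1).
\]
For $B$ near $b_*$ this is close to $-b_*/2$. For large $B$ it is positive, by (\ref{laplace}). By Theorem 1(i), $\ln t_*$ lies between the two corresponding values of $u_B$, which have the same asymptotics. \qed

\section{Summary}

In the conserved large-$N$ model at zero temperature, the mean square field turns at most once and its running minimum increases with the initial amplitude. As $\Delta$ grows, the final state passes through the wells of the potential in order, and it stops on each barrier at a single value of $\Delta$.

For the $\Phi^6$ model, the cases with a positive threshold are the following.

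\begin{center}
\begin{tabular}{l|l|c}
Couplings & Solution at $\Delta=\Delta_c$ & Escape time\\ \hline
$r>0$, $g<-2\sqrt{\lambda r}$ & $S\to S_-$, multiscaling, $n=d-\theta$ & (\ref{t1})\\
$r=0$, $g<0$, $d>d_c$ & $S\to0$, multiscaling, $n=d-d_c$ & (\ref{t2})\\
$r=0$, $g<0$, $d=d_c$ & $S\to0$, standard scaling, $b\to b_*$ & (\ref{t3})
\end{tabular}
\end{center}

None of these threshold solutions appears in {\bf CM}. They show that multiscaling does not require the approach to an ordered minimum: it also occurs on a barrier, and in a solution whose mean square field tends to zero.

The results concern $N=\infty$, where ordering means the condensation of long-wavelength fluctuations \cite{CCZ}. Standard scaling is expected to return at finite $N$ \cite{BH}. The proofs also rely on the exponential form (\ref{gen}), which thermal noise destroys, and we have not determined whether the threshold remains unique at positive temperature.

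\begin{thebibliography}{99}
\bibitem{CM} F. Corberi and U. Marini Bettolo Marconi, {\em Growth kinetics in the $\Phi^6$ N-component model. Conserved order parameter}, arXiv:cond-mat/9407072 (1994).
\bibitem{CZ} A. Coniglio and M. Zannetti, Europhys. Lett. {\bf 10}, 575 (1989).
\bibitem{CRZ} A. Coniglio, P. Ruggiero and M. Zannetti, Phys. Rev. E {\bf 50}, 1046 (1994).
\bibitem{CCZ} C. Castellano, F. Corberi and M. Zannetti, {\em Condensation vs.\ phase-ordering in the dynamics of first order transitions}, arXiv:cond-mat/9707034 (1997).
\bibitem{EB} C. L. Emmott and A. J. Bray, {\em Phase-ordering dynamics with an order-parameter-dependent mobility: the large-$n$ limit}, arXiv:cond-mat/9808308 (1998).
\bibitem{Z} A. Zlato\v s, J. Amer. Math. Soc. {\bf 19}, 251 (2006).
\bibitem{DM} Y. Du and H. Matano, J. Eur. Math. Soc. {\bf 12}, 279 (2010).
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, {\em Regular Variation} (Cambridge University Press, 1987).
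\bibitem{KLSS} D. B. Kaplan, J.-W. Lee, D. T. Son and M. A. Stephanov, Phys. Rev. D {\bf 80}, 125005 (2009).
\bibitem{BH} A. J. Bray and K. Humayun, Phys. Rev. Lett. {\bf 68}, 1559 (1992).
\end{thebibliography}

\end{document}
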